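\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tZ}{\widetilde Z}

\begin{document}

\title[Exceptional Collections and Rationality via an Involution]{Exceptional Collections, Rational Points, and Rationality via an Involution}
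\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballard, Duncan, Lamarche and McFaddin showed that a geometrically rational threefold over $\Q$ with a full \'etale-exceptional collection can be irrational despite having a rational point, and can have no rational point at all. We give a short proof of both statements. Our threefolds resolve the quotient of the product of a conic and a quadric surface by a change of signs. The exceptional collection is written down directly from Beilinson's, and the arithmetic reduces to the product formula for Hilbert symbols. We also reprove their theorem that a smooth projective toric variety with a full $k$-exceptional collection is $k$-rational, without their assumption that it has a $k$-point.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection breaks the derived category of a smooth projective variety into derived categories of points, and Orlov conjectured that only rational varieties can have one. Over a non-closed field $k$, one may require each point to be $\Spec k$, or allow spectra of finite separable extensions. The collection is called \emph{$k$-exceptional} in the first case and \emph{\'etale-exceptional} in the second.

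\begin{question}
Does a full collection of either kind force a variety to be $k$-rational, or at least to have a $k$-point?
\end{question}

Positive results for geometrically rational surfaces are due to Auel and Bernardara \cite{AB} and to Vial \cite{Vial}, and Kuznetsov \cite{Kuz} has compared semiorthogonal decompositions with rationality for forms of Fano threefolds. Over $\mathbb C$, Lin, Zhang and Zhang \cite{LZZ} have recently given counterexamples to Orlov's conjecture in dimension four and higher.

The purpose of this article is to give simpler proofs of the three answers obtained by Ballard, Duncan, Lamarche and McFaddin \cite[Theorems 1--3]{BDLM}. The first is positive. In \cite{BDLM} it carries the additional hypothesis $X(k)\neq\emptyset$.

\begin{theoremintro}\label{thm:toric}
Over any field $k$, a smooth projective toric variety $X$ with a full $k$-exceptional collection is $k$-rational.
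\end{theoremintro}

The other two are negative, and their proofs occupy most of \cite{BDLM}. Recall that a full \'etale-exceptional collection gives a semiorthogonal decomposition into derived categories of smooth points.

\begin{theoremintro}\label{thm:irrational}
Some smooth, projective, geometrically rational threefold $X$ over $\Q$ has a full \'etale-exceptional collection of sheaves and a $\Q$-point, but is not $\Q$-rational, or even retract rational.
\end{theoremintro}

\begin{theoremintro}\label{thm:pointless}
Some smooth, projective, geometrically rational threefold $Y$ over $\Q$ has a full \'etale-exceptional collection of sheaves, but $Y(\Q)=\emptyset$.
\end{theoremintro}

The construction in \cite{BDLM} begins with the collection of Castravet and Tevelev \cite{CaTe} on the toric variety of the root system $A_3$. That collection is lifted to the Cox ring, descended to a model of a norm-one torus, linearized up to direct sums, and twisted by a torsor. Controlling the resulting endomorphism algebras requires a theory of torsors invisible to Brauer invariants and the computation of a Tate--Shafarevich group.

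A different choice of threefold makes all of these steps unnecessary. Consider
\[
\{t^2=u^2-abv^2\}\times\{x^2-ay^2=c(z^2-bw^2)\}\subset\bbP^2\times\bbP^3
\]
with the involution that negates $t$, $x$ and $y$. Blow up the eight geometric fixed points and let $W(a,b,c)$ be the quotient. We will take
\[
X=W(-1,2,1)\qquad\text{and}\qquad Y=W(5,29,2).
\]
As in \cite{BDLM}, these are forms of a single toric threefold. Every exceptional object is a summand of an explicit direct image defined over the ground field, so no Brauer class has to be computed. Beyond standard properties of derived categories, the proofs of Theorems~\ref{thm:irrational} and~\ref{thm:pointless} use only Beilinson's generators for $\bbP^1$ and $\bbP^2$ and the Hilbert symbol over $\Q$.

The contribution here is the model $W(a,b,c)$ and the descent of its collection. The other ingredients have precedents. Over $\mathbb C$, the collection of Section~\ref{sec:split} is an instance of the McKay correspondence of Krug, Ploog and Sosna \cite[Theorem B]{KPS}, applied to an equivariant collection as in Elagin \cite{Ela}. The same combination is used in \cite{LZZ}. Our case is small enough to prove directly, and we do so. The threefold $W(a,b,c)$ is stably birational to a norm variety studied by Colliot-Th\'el\`ene, and our calculation with Hilbert symbols is his \cite[Proposition 5.1]{CT}; see also \cite[Exercise 5]{CF}. For Theorem~\ref{thm:toric}, we keep from \cite{BDLM} the idea of taking determinants, and then apply Nakayama's lemma to the Cox ring in place of Voskresenskii's rationality theorem for tori. Cox rings were used to study forms of toric varieties by Duncan \cite{Dun}.

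Section~\ref{sec:background} lists the facts we use. Section~\ref{sec:split} constructs the collection on the split threefold, and Section~\ref{sec:forms} descends it to $W(a,b,c)$. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Exceptional collections and base change}

Let $X$ be a smooth projective variety over a field $k$, and let $\bar k$ be a separable closure. All functors are derived. A set of objects \emph{generates} the smallest triangulated subcategory that contains it and is closed under direct summands.

\begin{definition}
An object $F$ of $\Db(X)$ is \emph{\'etale-exceptional} if $\Ext^*(F,F)$ lies in degree zero and is a finite separable field extension of $k$. It is \emph{$k$-exceptional} if this field is $k$. A sequence $F_1,\dots,F_m$ of such objects is an \emph{exceptional collection} if $\Ext^*(F_i,F_j)=0$ for $i>j$, and a \emph{block} if this holds for all $i\ne j$. It is \emph{full} if it generates $\Db(X)$.
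\end{definition}

An exceptional collection generates an admissible subcategory, which has a semiorthogonal decomposition into the categories $\Db(\Spec\End(F_i))$. In particular, the collection is full exactly when its right orthogonal is zero. We use the following standard generators \cite{Bei,Huy}:
\begin{itemize}
\item the powers of an ample line bundle generate $\Db(X)$;
\item the line bundles $\cO(d)$ with $d\in\{0,1\}^3$ generate $\Db((\bbP^1)^3)$;
\item the bundles $\cO$, $\Omega^1(1)$ and $\Omega^2(2)\cong\cO(-1)$ generate $\Db(\bbP^2)$.
\end{itemize}

Descent of exceptional collections is treated in general in \cite{BDM}. The easiest case is enough for us.

\begin{lemma}\label{lem:descent}
Let $K/k$ be a field extension, and suppose that $X_K$ has a full $K$-exceptional collection divided into consecutive blocks. If the direct sum of each block is the base change of a coherent sheaf on $X$, then $X$ has a full \'etale-exceptional collection of sheaves.
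\end{lemma}

\begin{proof}
Call these sheaves $F_1,\dots,F_m$. By flat base change, $\Ext^*(F_i,F_j)=0$ for $i>j$, and $\Ext^*(F_i,F_i)\otimes_kK$ is a product of copies of $K$ in degree zero. So $\End(F_i)$ is a product of finite separable field extensions of $k$, and its primitive idempotents split $F_i$ into a block of \'etale-exceptional sheaves. An object right orthogonal to all the $F_i$ becomes zero over $K$, hence is zero.
\end{proof}

\subsection{Toric varieties and Cox rings}

As in \cite{BDLM}, a \emph{toric variety} is a normal variety on which a torus, not necessarily split, acts faithfully with a dense open orbit. It becomes a split toric variety over $\bar k$. We need one fact about the split case \cite[Proposition 1.1]{Cox}; see \cite{Dun} for arbitrary fields.

\begin{proposition}[Cox]\label{prop:cox}
A split smooth projective toric variety $X$ has a free Picard group of finite rank. If the divisors $H_1,\dots,H_r$ give a basis, then
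\[
\bigoplus_{d\in\Z^r}H^0\big(X,\cO(d_1H_1+\dots+d_rH_r)\big)
\]
is a polynomial ring in finitely many homogeneous variables. Their degrees are the classes of the invariant prime divisors.
\end{proposition}

\subsection{Hilbert symbols}

For a place $\ell\le\infty$ of $\Q$, the Hilbert symbol $(\ ,\ )_\ell$ is a symmetric bimultiplicative pairing on $\Q_\ell^\times/\Q_\ell^{\times2}$ with values $\pm1$, and $(m,n)_\ell=1$ whenever $n=x^2-my^2$ with $x,y\in\Q_\ell$. If $\ell$ is an odd prime and $m,n$ are units, then $(m,n)_\ell=1$ and $(\ell,n)_\ell$ is the Legendre symbol of $n$; moreover, one of $m$, $n$, $mn$ is a square. We have $(-1,-1)_2=-1$. Finally, the \emph{product formula} says that $\prod_\ell(m,n)_\ell=1$ for $m,n\in\Q^\times$. All of this is in \cite[Chapters II and III]{Serre}.

\begin{lemma}[cf.\ {\cite[Proposition 5.1]{CT}}]\label{lem:symbol}
Let $a,b,c\in\Q^\times$. Suppose that $\alpha=c\beta\gamma$, where $\alpha$, $\beta$, $\gamma$ are nonzero values over $\Q$ of the forms $x^2-ay^2$, $z^2-bw^2$, $u^2-abv^2$, respectively. Then
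\[
(a,\beta)_\ell=
\begin{cases}
1&\text{if $a$ or $ab$ is a square in $\Q_\ell$,}\\
(a,c)_\ell&\text{if $b$ is a square in $\Q_\ell$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $(a,\alpha)_\ell=(b,\beta)_\ell=(ab,\gamma)_\ell=1$. The claim is clear if $a$ is a square. If $ab$ is a square, then $(a,\beta)_\ell=(b,\beta)_\ell=1$. If $b$ is a square, then $(a,\gamma)_\ell=(ab,\gamma)_\ell=1$, so $(a,\beta)_\ell=(a,c\alpha\gamma)_\ell=(a,c)_\ell$.
\end{proof}

\section{Exceptional objects on a resolved quotient}\label{sec:split}

In this section we work over a field $K$ of characteristic different from $2$. We describe the split threefold, compute Ext groups between certain line bundles on it (Lemma~\ref{lem:ext}), find generators (Lemma~\ref{lem:generate}), and arrange them in blocks (Proposition~\ref{prop:split}).

Let $Z=(\bbP^1)^3$, with affine coordinates $s_1,s_2,s_3$, and let
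\[
\iota(s_1,s_2,s_3)=(-s_1,-s_2,-s_3).
\]
The fixed points are the eight points $e\in\{0,\infty\}^3$. We have a diagram
\[
Z\xleftarrow{\ p\ }\tZ\xrightarrow{\ q\ }W=\tZ/\iota,
\]
where $p$ is the blow-up of the fixed points, with exceptional divisor $E=\bigsqcup_e E_e$.

At each $e$ there are anti-invariant local coordinates $f_i=s_i^{\pm1}$. A typical chart of $\tZ$ has coordinates $(f_1,f_2/f_1,f_3/f_1)$, and its quotient has coordinates $(f_1^2,f_2/f_1,f_3/f_1)$. Hence the projective threefold $W$ is smooth and rational, and $q$ is a flat double cover. Moreover, $q$ maps $E_e$ isomorphically onto a plane $B_e\subset W$, and $q^*B_e=2E_e$. Thus $B_e\cong\bbP^2$ has normal bundle $\cO(-2)$.

A \emph{linearization} of a line bundle on $Z$ is a lift of $\iota$ to an involution of the bundle. For a linearized line bundle $L$, put
\[
\Phi(L)=(q_*p^*L)^\iota.
\]
The bundle $\cO(d)$ has exactly two linearizations, which differ by a sign. Let $L_d^+$ be the one obtained by viewing $\cO\big(\sum d_i\{s_i=0\}\big)$ as a sheaf of rational functions, and let $L_d^-$ be the other. Our collection consists of the $8+16$ sheaves
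\[
T_e=\cO_{B_e}(-1),\qquad M_d^\pm=\Phi(L_d^\pm)\quad\big(d\in\{0,1\}^3\big).
\]
Decomposing into eigensheaves gives
\begin{equation}\label{eq:eigen}
q_*p^*\cO(d)=M_d^+\oplus M_d^-.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $L$ and $L'$ be linearized line bundles on $Z$. Then $\Phi(L)$ is a line bundle whose restriction to each $B_e$ is $\cO$ or $\cO(1)$, and
\[
\Ext^*_W(\Phi(L),\Phi(L'))\cong H^*(Z,L^{-1}\otimes L')^\iota.
\]
\end{lemma}

\begin{proof}
Near $e$, the bundle $L$ has a generator $g$ with $\iota g=\pm g$. In the chart above, $\Phi(L)$ is freely generated by $g$ if the sign is $+$, and by $f_1g$ if it is $-$. Away from $E$ the cover $q$ is \'etale. So $\Phi(L)$ is a line bundle, and evaluation identifies $q^*\Phi(L)$ equivariantly with the subsheaf $p^*L(-E_L)$ of $p^*L$, where $E_L$ is the sum of the $E_e$ with sign $-$. This proves the first claim. By adjunction,
\[
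\Ext^*_W(\Phi(L),\Phi(L'))=\Ext^*_W(\Phi(L),q_*p^*L')^\iota
=H^*\big(\tZ,p^*(L^{-1}\otimes L')(E_L)\big)^\iota .
\]
The twist by $E_L$ can be dropped because $\cO_{E_e}(E_e)=\cO_{\bbP^2}(-1)$ has no cohomology. The second claim now follows from $p_*\cO_{\tZ}=\cO_Z$.
\end{proof}

\begin{lemma}\label{lem:generate}
The sheaves $T_e$ and $M_d^\pm$ generate $\Db(W)$.
\end{lemma}

\begin{proof}
Let $\mathsf C$ be the subcategory they generate. By \eqref{eq:eigen}, it contains $q_*p^*\Db(Z)$. In particular it contains $G=q_*p^*\cO_e$ for each fixed point $e$.

We recall the cohomology sheaves of $p^*\cO_e$ (cf.\ \cite[Proposition 11.12]{Huy}), keeping track of $\iota$. Let $U$ be the span of $f_1,f_2,f_3$. Near $E_e$, the object $p^*\cO_e$ is the Koszul complex of $U\otimes\cO_{\tZ}\to\cO_{\tZ}$. This map has image $\cO(-E_e)$, so its kernel $N$ is a subbundle of rank two, and $N|_{E_e}=\Omega^1(1)$ by the Euler sequence. Locally the Koszul complex is the tensor product of $\Lambda^\bullet N$, with zero differential, and $\cO(-E_e)\to\cO$. Its cohomology in degree $-j$ is therefore
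\[
\Lambda^jN|_{E_e}=\Omega^j_{E_e}(j)\subset\Lambda^jU\otimes\cO_{E_e}\qquad(j=0,1,2),
\]
and $\iota$ acts on it by $(-1)^j$.

It follows that the anti-invariant summand of $G$ is $\Omega^1_{B_e}(1)[1]$, while the invariant summand has just two cohomology sheaves, $\cO_{B_e}$ and $\Omega^2_{B_e}(2)=T_e$. Since $T_e\in\mathsf C$, all three sheaves $\Omega^j_{B_e}(j)$ lie in $\mathsf C$. Hence $\mathsf C$ contains every coherent sheaf on $B_e$. Filtering by powers of the ideal of $q(E)$, we see that it contains every object of $\Db(W)$ supported on $q(E)$.

Now let $F\in\Db(W)$. The counit $p^*p_*q^*F\to q^*F$ is an isomorphism away from $E$. Applying $q_*$ gives a morphism to $q_*q^*F$ whose source and cone lie in $\mathsf C$. So $q_*q^*F$ lies in $\mathsf C$, and so does its summand $F$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\mathsf T=\{T_e\}$ and $\mathsf M_{i,j}=\{M_d^\pm\mid d_1=i,\ d_2+d_3=j\}$. Then
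\[
\mathsf T,\ \mathsf M_{0,0},\ \mathsf M_{0,1},\ \mathsf M_{0,2},\ \mathsf M_{1,0},\ \mathsf M_{1,1},\ \mathsf M_{1,2}
\]
is a full $K$-exceptional collection on $W$, divided into seven blocks.
\end{proposition}

\begin{proof}
The local Ext sheaves of $T_e$ with itself are $\cO_{B_e}$ in degree zero and the acyclic normal bundle $\cO_{B_e}(-2)$ in degree one. Thus $T_e$ is $K$-exceptional. The $T_e$ have disjoint supports, so they form a block. By Lemma~\ref{lem:ext}, $\Ext^*(M_d^\pm,T_e)$ is the cohomology of $\cO(-1)$ or $\cO(-2)$ on $\bbP^2$, which is zero.

For $d,d'\in\{0,1\}^3$, the cohomology $H^*(Z,\cO(d'-d))$ vanishes unless $d_i\le d_i'$ for all $i$. If $d=d'$ it is $K$, with $\iota$ acting by $+1$ when the two linearizations agree and by $-1$ when they differ. So Lemma~\ref{lem:ext} shows that each $M_d^\pm$ is $K$-exceptional and gives all the remaining vanishing. Fullness is Lemma~\ref{lem:generate}.
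\end{proof}

\section{\'Etale-exceptional objects on twisted forms}\label{sec:forms}

Let $k$ be a field of characteristic different from $2$. Fix $a,b,c\in k^\times$ such that $K=k(\sqrt a,\sqrt b)$ has degree four over $k$.

\subsection{The threefolds $W(a,b,c)$}

From now on $Z=C\times Q$, where
\[
C=\{t^2=u^2-abv^2\}\subset\bbP^2_k,\qquad Q=\{x^2-ay^2=c(z^2-bw^2)\}\subset\bbP^3_k,
\]
and $\iota$ negates $t,x,y$ and fixes $u,v,z,w$. Over $K$, put
\[
s_1=\frac{t}{u+\sqrt a\sqrt b\,v},\qquad
s_2=\frac{x-\sqrt a\,y}{z+\sqrt b\,w},\qquad
s_3=\frac{x-\sqrt a\,y}{z-\sqrt b\,w}.
\]
The function $s_1$ is projection from a point of the conic $C_K$, and $s_2,s_3$ are the two rulings of $Q_K$. Each is negated by $\iota$. Together they identify $(Z_K,\iota)$ with the pair considered in Section~\ref{sec:split}.

\begin{definition}
Let $p\colon\tZ\to Z$ be the blow-up of the fixed locus of $\iota$, with exceptional divisor $E$. We write $q\colon\tZ\to W=W(a,b,c)$ for the quotient by $\iota$.
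\end{definition}

The construction commutes with field extension, so $W_K$ is the threefold of Section~\ref{sec:split}. In particular, $W$ is smooth, projective and geometrically rational.

The group $\operatorname{Gal}(K/k)$ is generated by $\sigma$, which negates both $\sqrt a$ and $\sqrt b$, and $\tau$, which negates only $\sqrt b$. The equations of $C$ and $Q$ give
\begin{equation}\label{eq:galois}
\sigma(s_1,s_2,s_3)=(s_1,\,c/s_2,\,c/s_3),\qquad
\tau(s_1,s_2,s_3)=(1/s_1,\,s_3,\,s_2).
\end{equation}

\subsection{Existence of a full \'etale-exceptional collection}

\begin{proposition}\label{prop:etale}
The threefold $W(a,b,c)$ has a full \'etale-exceptional collection of sheaves.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:descent}, it suffices to define over $k$ the direct sum of each block in Proposition~\ref{prop:split}. For $\mathsf T$, take $q_*\cO_E(E)$.

For $i,j\in\{0,1\}$, the line bundle $\cO(i,j,j)$ is defined over $k$, because $C$ has the $k$-point $(t:u:v)=(1:1:0)$ and $\cO(0,1,1)$ comes from the hyperplane class of $Q$. By \eqref{eq:eigen}, the sheaf $q_*p^*\cO(i,j,j)$ serves for $\mathsf M_{i,2j}$.

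This leaves $\mathsf M_{i,1}$. Let $L=L^+_{(i,1,0)}=\cO\big(i\{s_1=0\}+\{s_2=0\}\big)$. By \eqref{eq:galois}, as sheaves of rational functions,
\[
\sigma L=\cO\big(i\{s_1=0\}+\{s_2=\infty\}\big)=s_2\cdot L .
\]
Since $s_2$ is anti-invariant, $\sigma L\cong L^-_{(i,1,0)}$. Since $\tau$ exchanges the rulings, it carries the two linearizations of $\cO(i,1,0)$ to the two linearizations of $\cO(i,0,1)$. Now $\Phi$ commutes with Galois conjugation, as $p$, $q$ and $\iota$ are defined over $k$. So the four conjugates of $\Phi(L)$ are the four members of $\mathsf M_{i,1}$. Their direct sum is the base change of the direct image of $\Phi(L)$ under $W_K\to W$.
\end{proof}

\subsection{Rational points}

\begin{lemma}\label{lem:points}
The following hold for $W=W(a,b,c)$.
\begin{enumerate}
\item It has an open subset isomorphic to
\[
V=\{x^2-ay^2=c(z^2-b)(u^2-ab)\neq0\}\subset\bbA^4_k .
\]
\item If $W(k)\ne\emptyset$, then $x^2-ay^2=c(z^2-bw^2)(u^2-abv^2)\neq 0$ has a solution in $k$.
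\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the following identity on $Z$:
\begin{equation}\label{eq:norm}
(tx)^2-a(ty)^2=c(z^2-bw^2)(u^2-abv^2).
\end{equation}

For (1), consider the open subset of $Z$ where $t$, $v$, $w$ and $z^2-bw^2$ are nonzero, and normalize $v=w=1$. The functions $(tx,ty,z,u)$ present it as the \'etale double cover $t^2=u^2-ab$ of $V$, with deck transformation $\iota$.

For (2), lift a $k$-point of $W$ to $\tZ(\bar k)$ and let $P=((t:u:v),(x:y:z:w))$ be its image in $Z(\bar k)$. Every Galois conjugate of $P$ is $P$ or $\iota P$. The equation of $C$ shows that $(u,v)\ne(0,0)$. Also $(z,w)\ne(0,0)$, since otherwise $(x:y)$ would be a $k$-point of $\bbP^1$ with $x^2=ay^2$. The points $(u:v)$ and $(z:w)$ are unchanged by $\iota$, so we may scale the coordinates to have $u,v,z,w\in k$. Each Galois automorphism then fixes $(t,x,y)$ or negates it, whence $tx,ty\in k$. Thus \eqref{eq:norm} is a solution in $k$. Its right side is nonzero because $b$ and $ab$ are not squares.
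\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Toric varieties with full $k$-exceptional collections}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $F_1,\dots,F_m$ be a full $k$-exceptional collection, and write $\overline X=X_{\bar k}$. The base change of the collection is $\bar k$-exceptional, and it is full because the subcategory it generates contains the powers of an ample line bundle. Its classes therefore span $K_0(\overline X)$. As $\det\colon K_0(\overline X)\to\Pic(\overline X)$ is surjective, the line bundles $\det F_i$ generate $\Pic(\overline X)$. So there are divisors $H_1,\dots,H_r$ on $X$ that give a basis of $\Pic(\overline X)$. Form the $k$-algebra
\[
R=\bigoplus_{d\in\Z^r}R_d,\qquad R_d=H^0\big(X,\cO(d_1H_1+\dots+d_rH_r)\big).
\]
By Proposition~\ref{prop:cox}, $R\otimes_k\bar k$ is a polynomial ring, say in $n$ variables.

The degree of divisors in a projective embedding gives $R$ a nonnegative grading, with $k$ in degree zero and positive part $\mathfrak m=\bigoplus_{d\ne0}R_d$. Extending scalars shows that $\dim_k\mathfrak m/\mathfrak m^2=n=\dim R$. Lift a basis of $\mathfrak m/\mathfrak m^2$ consisting of $\Z^r$-homogeneous elements to homogeneous $y_1,\dots,y_n\in\mathfrak m$. They generate $R$ by the graded Nakayama lemma, and they are algebraically independent because $\dim R=n$.

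Ratios of nonzero elements of the same $R_d$ are rational functions on $X$. They generate $k(X)$, as one sees by taking $\sum d_iH_i$ very ample. Hence $k(X)$ is generated by the Laurent monomials in $y_1,\dots,y_n$ of degree $0\in\Z^r$. These form a free abelian group, and any basis of it is an algebraically independent set of generators of $k(X)$.
\end{proof}

\subsection{Non-rational threefolds with full \'etale-exceptional collections}

By Section~\ref{sec:forms}, each $W(a,b,c)$ is a smooth, projective, geometrically rational threefold with a full \'etale-exceptional collection of sheaves. It remains to choose $a$, $b$ and $c$.

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
Let $X=W(-1,2,1)$. By Lemma~\ref{lem:points}(1), it contains the open subset
\[
V=\{x^2+y^2=(z^2-2)(u^2+2)\ne0\},
\]
which has the rational point $(x,y,z,u)=(2,0,2,0)$.

At every place $\ell\ne2$, one of $-1$, $2$, $-2$ is a square. Since $c=1$, Lemma~\ref{lem:symbol} gives $(-1,z^2-2)_\ell=1$ for every point of $V(\Q)$ and every $\ell\neq2$. By the product formula, the same holds for $\ell=2$. On the other hand, $-7$ is a square in $\Q_2$, and at the point $(2,\sqrt{-7},1,1)\in V(\Q_2)$ the symbol is $(-1,-1)_2=-1$. The symbol is locally constant, so some nonempty open set $\mathcal U\subset V(\Q_2)$ contains no rational point.

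Suppose that $X$ is retract rational, as it would be if it were rational. This means that there are a dense open $V'\subset V$, an open $A\subset\bbA^n_\Q$, and a morphism $A\to V'$ with a section. Since $V$ is smooth and geometrically irreducible, $\mathcal U$ is Zariski dense by the implicit function theorem, and so meets $V'(\Q_2)$. Its preimage in $A(\Q_2)$ is then open and nonempty, and therefore contains a point of $\Q^n$. The image of that point is a rational point in $\mathcal U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointless}]
Let $Y=W(5,29,2)$, and suppose that $Y(\Q)\neq\emptyset$. Lemma~\ref{lem:points}(2) provides $\alpha,\beta,\gamma$ as in Lemma~\ref{lem:symbol}, which determines $(5,\beta)_\ell$ at every place.
\begin{itemize}
\item For $\ell=\infty,29,2$ the symbol is $1$. Indeed, $5>0$, $5\equiv11^2\pmod{29}$, and $145\equiv1\pmod 8$.
\item For a prime $\ell\ne2,5,29$ the symbol is $1$. Indeed, one of $5$, $29$, $145$ is a square in $\Q_\ell$, and $(5,2)_\ell=1$.
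\item For $\ell=5$ the symbol is $(5,2)_5=-1$, since $29\equiv2^2\pmod5$.
\end{itemize}
This contradicts the product formula.
\end{proof}

\begin{remark}
We used $\Q(\sqrt{-1},\sqrt2)$ in Theorem~\ref{thm:irrational} so that irrationality could be read off from one $2$-adic point. If one is willing to quote more, any biquadratic extension of a field $k$ of characteristic zero will do. By Lemma~\ref{lem:points}(1), $W(a,b,c)\times\bbA^2$ is birational to
\[
(x^2-ay^2)(z^2-bw^2)(u^2-abv^2)=c,
\]
whose unramified Brauer group modulo constants is $\Z/2$ by \cite[Th\'eor\`eme 4.1]{CT}. So $W(a,b,1)$ is not retract rational, although it has a $k$-point, namely the image of $((1:1:0),(1:0:1:0))$.
\end{remark}

\end{document}
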